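# A short proof of the Li–Wang splitting theorem on RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gigli and Marconi proved a warped splitting principle for RCD spaces and used it to extend a rigidity theorem of Li and Wang. We give short proofs of both results in full generality. The splitting principle follows from a Gronwall estimate for the distance between two gradient lines, with no theory of Lagrangian flows and no Sobolev calculus on warped products. The rigidity theorem then needs one weighted energy estimate, the Bochner inequality, and the symmetry of a Hessian.

## 1. Introduction

Throughout, $(X,d,m)$ is an $\mathrm{RCD}(K,N)$ space with $N<\infty$ and $\operatorname{supp}m=X$. Integrals are taken with respect to $m$ unless indicated otherwise. We write $d_x=d(x,\cdot)$ and
$$\lambda_1=\inf\Big\{\int|\nabla g|^2:\ g\in W^{1,2}(X),\ \int g^2=1\Big\}.$$

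Let $(Y,d_Y,m_Y)$ be a length space with a measure, and let $w,\omega$ be positive continuous functions on $\mathbb R$. The warped product $\mathbb R\times_{w,\omega}Y$ is $\mathbb R\times Y$ with the measure $\omega(t)\,dt\otimes m_Y$ and the distance induced by the length $\int(\dot t^2+w(t)^2|\dot y|^2)^{1/2}$ of Lipschitz curves. (The displayed definitions in [GM, §3.2] misplace the square. The proofs there use the present convention.)

The main theorem is [GM, Theorem 1.1].

**Theorem A.** *Let $X$ be $\mathrm{RCD}(-(N-1),N)$ with $N\ge3$ and $\lambda_1\ge N-2$. Then one of the following holds.*

1. *$X$ has only one end of infinite volume: for every compact $Z$, exactly one component of $X\setminus Z$ has infinite measure.*
2. *$X$ is isomorphic to $\mathbb R\times_{\cosh,\,\cosh^{N-1}}Y$, where $Y$ is a compact $\mathrm{RCD}(-(N-1),N)$ space, possibly a point. Moreover, $\lambda_1=N-2$.*

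Section 5 compares this usual meaning of "one end" with the definition in [GM]. We also prove the general splitting principle [GM, Theorem 3.3].

**Theorem B.** *Let $\psi_d,\psi_m:\mathbb R\to\mathbb R$ be locally Lipschitz, and let $b\in H^{2,2}_{loc}(X)\cap D(\Delta_{loc})$ satisfy*
$$|\nabla b|=1,\qquad \Delta b=\psi_m(b),\qquad \operatorname{Hess}b=\psi_d(b)\,(\mathrm{Id}-\nabla b\otimes\nabla b).$$
*Put $w(t)=\exp\int_0^t\psi_d$ and $\omega(t)=\exp\int_0^t\psi_m$. Then $X$ is isomorphic to $\mathbb R\times_{w,\omega}Y$, with $b$ as the first coordinate. Here $Y=b^{-1}(0)$ carries its induced length distance and a Radon measure $m_Y$.*

### Previous work

Theorem A for manifolds is due to Li and Wang [LW]. To my knowledge, [GM] contains the only previous proofs of Theorems A and B in this generality. It builds on the product, cone and exponential splittings in [G1, DG, C+]. Ketterer [Ke] has since shown that, once the splitting in Theorem A is known, the fibre is even $\mathrm{RCD}(-(N-2),N-1)$. We do not use this.

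Recovering distances by integrating a Hessian identity along geodesics is the method of Cheeger and Colding [CC]. Gigli and Tamanini [GT] pointed out that their differentiation formula simplifies the product and cone theorems on RCD spaces. It was used for such model geometries in [BNS, GV, Chen].

### What is new

The contribution is the proofs, which differ from [GM] in three ways.

- **The splitting.** In [GM, §3] one constructs a regular Lagrangian flow, studies its differential, and identifies the Sobolev spaces of $X$ and of the warped product. We replace all of this by the distance expansion (3) below. It holds for every warping function and every pair of gradient lines, and it gives uniqueness of the lines and the isometry at once.
- **The harmonic function.** In [GM, §4.2] one uses exhaustions, iterated decay estimates, and a volume dichotomy based on the Gauss–Green formula. We use the Riesz representation theorem and a single bounded exponential weight, in the manner of Agmon [Ag].
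- **The coordinate function.** In [GM, §4.4] one proves that $|\nabla u|$ is locally a function of $u$, proves regularity of that function, and globalizes. We bypass this step. The symmetry of a Hessian directly gives a global solution of the classical equation $\operatorname{Hess}v=v\,\mathrm{Id}$ (see [Ta]).

We keep Li and Wang's idea of applying Bochner's inequality to $|\nabla u|^{(N-2)/(N-1)}$, with the regularization used in [GV, GM].

## 2. Standard tools

We use the following general facts, and no result of [GM]. The two deepest, (T4) and (T5), are also inputs of the original proof; see [GM, §4.1 and Remark 3.2].

**(T1) First-order facts** [St, Ra, Ch, AGS]. The space $X$ is proper and geodesic. If $K=-(N-1)$, then $m(B_R(o))\le Ce^{(N-1)R}$. For locally Lipschitz $g$, the pointwise Lipschitz constant $\operatorname{lip}g$ equals $|\nabla g|$ a.e. A function in $W^{1,2}_{loc}$ with $|\nabla g|\le L$ a.e. has an $L$-Lipschitz representative.

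The last property localizes. By a cutoff, a locally bounded Sobolev function $g$ with locally bounded gradient is locally Lipschitz. If moreover $|\nabla g|\le L$ a.e. near $x$, with $L>0$, then $\operatorname{lip}g(x)\le L$: truncate $g-g(x)$ between $\pm L(\varepsilon-d_x)^+$.

**(T2) Elliptic regularity** [Ji, BB]. If $g\in W^{1,2}_{loc}$ and $\Delta g\in L^\infty_{loc}$, then $g$ is locally Lipschitz. If also $g\ge0$ and $\Delta g\le0$, then $g>0$ everywhere or $g\equiv0$.

**(T3) Hessians** [G2, §§3.3–3.4], localized with the cutoffs of [AMS]. Let $\mathrm{Test}_{loc}$ consist of the locally Lipschitz $g$ with $\Delta g\in W^{1,2}_{loc}$. Such a $g$ agrees on each ball with a function in $H^{2,2}(X)$, and has a symmetric Hessian in $L^2_{loc}$. For $g,h\in\mathrm{Test}_{loc}$ we have $\langle\nabla g,\nabla h\rangle\in W^{1,2}_{loc}$ and $\nabla|\nabla g|^2=2\operatorname{Hess}g\,(\nabla g)$. If $\nabla h=a\nabla g$ with $a\in W^{1,2}_{loc}\cap L^\infty_{loc}$, the Leibniz rule gives
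$$\operatorname{Hess}h=\nabla a\otimes\nabla g+a\operatorname{Hess}g.$$

**(T4) Bochner's inequality** [Ha, Proposition 3.2 and Theorem 3.3]. The local dimension $n$ of the tangent module is at most $N$. If $u$ is harmonic and $H=\operatorname{Hess}u$, then, weakly,
$$\tfrac12\Delta|\nabla u|^2\ge|H|^2+\frac{(\operatorname{tr}H)^2}{N-n}+K|\nabla u|^2.$$
Where $n=N$, one has $\operatorname{tr}H=0$ and the fraction is read as $0$. Tensor norms are Hilbert–Schmidt norms.

**(T5) Differentiation along Wasserstein geodesics** [GT, Theorems 1.1–1.3]. Let $(\mu_t)$ be a $W_2$-geodesic with uniformly bounded densities and supports, and let $V\in H^{2,2}(X)$. Then $I(t)=\int V\,d\mu_t$ is $C^2$, with
$$I'(t)=\int\langle\nabla V,\nabla\phi_t\rangle\,d\mu_t,\qquad I''(t)=\int\operatorname{Hess}V(\nabla\phi_t,\nabla\phi_t)\,d\mu_t.$$
Here $\phi_t$ is any function such that $-(s-t)\phi_t$ is a Kantorovich potential from $\mu_t$ to $\mu_s$ for some $s\ne t$.

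**(T6) Measure contraction** [Ra]. Let $x\in X$ and let $A$ be compact with $m(A)>0$. There is a probability measure $\Pi$ on geodesics $\gamma:[0,1]\to X$ ending at $x$ such that $\gamma_0$ has law $m|_A/m(A)$ and, for each $t_0<1$, the laws of $\gamma_t$ for $t\le t_0$ have uniformly bounded densities.

**(T7) Stability** [St, AGS, GMS]. The $\mathrm{RCD}(K,N)$ condition is preserved by scaling the measure, by restricting to a closed convex set with positive measure and negligible boundary, and by measured Gromov–Hausdorff limits.

## 3. Proof of Theorem B

By (T1), $b$ is $1$-Lipschitz, and so $b\in\mathrm{Test}_{loc}$. A *$b$-line* is a $1$-Lipschitz curve $\sigma:\mathbb R\to X$ with $b(\sigma(t))=t$ for all $t$.

**Lemma 1.** *Every point lies on a $b$-line.*

*Proof.* Fix $x$, and let $M$ be the maximum of $b$ on the closed unit ball about $x$. Suppose $M<b(x)+1$. Choose $\theta\in(0,1)$ and $c$ with $M-\theta<c<b(x)$. Let $g=(b-\theta d_x-c)^+$ on this ball and $g=0$ outside it. Then $g$ is Lipschitz, $g(x)>0$, and $\langle\nabla g,\nabla b\rangle\ge1-\theta$ a.e. on $\{g>0\}$. For every $k\ge2$,
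$$k(1-\theta)\int g^{k-1}\le\int\langle\nabla (g^k),\nabla b\rangle=-\int g^k\Delta b\le\|g\Delta b\|_\infty\int g^{k-1}.$$
This is impossible for large $k$.

So $M=b(x)+1$, and $b$ increases at unit rate along some geodesic of length one starting at $x$. The same argument applies to $-b$. Iterate in both directions and concatenate. ∎

The next lemma transfers almost-everywhere information to every $b$-line. Perturbing $b$ to $b+\varepsilon G$ is a familiar device from [AGS].

**Lemma 2.** *Let $G$ be locally Lipschitz and $h$ continuous, with $\langle\nabla G,\nabla b\rangle\le h$ a.e. on an open set $U$. For every $b$-line $\sigma$, we have $(G\circ\sigma)'(t)\le h(\sigma(t))$ whenever $\sigma(t)\in U$ and the derivative exists.*

*Proof.* Let $c>h(\sigma(t))$, and let $L$ be a Lipschitz constant of $G$ near $\sigma(t)$. For small $\varepsilon>0$, we have $|\nabla(b+\varepsilon G)|^2\le1+2\varepsilon c+\varepsilon^2L^2$ a.e. near $\sigma(t)$. By (T1),
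$$\big(1+\varepsilon(G\circ\sigma)'(t)\big)^2\le1+2\varepsilon c+\varepsilon^2L^2.$$
Subtract $1$, divide by $2\varepsilon$, and let $\varepsilon\downarrow0$. Then let $c\downarrow h(\sigma(t))$. ∎

Fix $T>0$. In the next two lemmas, constants depend only on $T$ and $\psi_d$.

**Lemma 3.** *For every $x\in X$, the function $G=d_x^2-(b-b(x))^2$ satisfies*
$$\big|\langle\nabla G,\nabla b\rangle-\psi_d(b)\,G\big|\le C\min\{d_x^2,d_x^3\}\quad\text{a.e. on }\{|b|<T\}.\tag{1}$$

*Proof.* Where $d_x\ge1$, this follows from $|\nabla G|\le4d_x$ and $0\le G\le d_x^2$. It remains to consider $U=B_1(x)\cap\{|b|<T\}$.

Put $V=\int_0^bw(t)\,dt$. Then $V\in\mathrm{Test}_{loc}$ and $\nabla V=w(b)\nabla b$. Since $w'=\psi_dw$, (T3) gives
$$\operatorname{Hess}V=w'(b)\,\mathrm{Id}.$$

Take a compact $A\subset U$ of positive measure and $\Pi$ as in (T6), and let $I(t)=\int V(\gamma_t)\,d\Pi$. Apply (T5) on each interval $[0,t_0]$ with $t_0<1$. For this contraction to $x$, we can take $\phi_t=-d_x^2/(2(1-t))$, so that $|\nabla\phi_t|(\gamma_t)=d_x(\gamma_0)$. Thus, for $t<1$,
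$$I'(0)=-\frac1{2m(A)}\int_A\langle\nabla V,\nabla d_x^2\rangle,\qquad I''(t)=\int w'(b(\gamma_t))\,d_x(\gamma_0)^2\,d\Pi.$$
As $w'$ is locally Lipschitz, $w'(b(\gamma_t))=w'(b(\gamma_0))+O(d_x(\gamma_0))$. Insert this into Taylor's formula $I(1)-I(0)-I'(0)=\int_0^1(1-t)I''(t)\,dt$, which holds because $I$ is continuous at $1$ and $I''$ is bounded. Since $A$ is arbitrary,
$$V(x)-V+\tfrac12w(b)\langle\nabla b,\nabla d_x^2\rangle=\tfrac12w'(b)\,d_x^2+O(d_x^3)\quad\text{a.e. on }U.$$
On the other hand, the one-variable Taylor formula gives
$$V(x)-V=w(b)(b(x)-b)+\tfrac12w'(b)(b(x)-b)^2+O(d_x^3).$$
Substitute, and divide by $w(b)/2$, to obtain (1). ∎

**Lemma 4.** *Let $\sigma,\tau$ be $b$-lines and let $|s|,|t|<T$. Put*
$$D(s,t)=d(\sigma(s),\tau(t)),\qquad \ell=\big((t-s)^2+D(0,0)^2\big)^{1/2}.$$
*Then*
$$C^{-1}\ell\le D(s,t)\le C\ell,\tag{2}$$
$$D(s,t)^2=(t-s)^2+w(s)w(t)\,D(0,0)^2+O(\ell^3).\tag{3}$$

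*Proof.* On $(-T,T)^2$ consider the nonnegative Lipschitz function
$$P(s,t)=\frac{D(s,t)^2-(t-s)^2}{w(s)w(t)}.$$
Take $x=\sigma(s)$ in Lemma 3, and apply Lemma 2 to $\pm G$ along $\tau$. Since $w'=\psi_dw$, this bounds $\partial_tP$. Exchanging the two lines bounds $\partial_sP$. We obtain
$$|\partial_sP|+|\partial_tP|\le C\min\{D^2,D^3\}\quad\text{a.e.}$$
The right side is continuous, so by mollification it bounds the derivative of $P$ along every segment.

Now fix $(s,t)$ and put $p(\lambda)=(t-s)^2+P(\lambda s,\lambda t)$ for $\lambda\in[0,1]$. Then $p(0)=\ell^2$ and $D(\lambda s,\lambda t)^2\le Cp(\lambda)$. Hence
$$|p'|\le C\min\{p,p^{3/2}\}.$$
The first bound and Gronwall's lemma give $C^{-1}\ell^2\le p\le C\ell^2$. This proves (2), because $D(s,t)^2$ is comparable to $p(1)$. The second bound then gives $|P(s,t)-P(0,0)|\le C\ell^3$, which is (3). ∎

**The distance.** Let $Y=b^{-1}(0)$. By Lemma 1 and (2), each $y\in Y$ lies on a unique $b$-line $\sigma_y$. Moreover $(t,y)\mapsto\sigma_y(t)$ is a bijection $\mathbb R\times Y\to X$, bi-Lipschitz on each $(-T,T)\times(Y,d)$. We use it to identify $X$ with $\mathbb R\times Y$.

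A curve $\gamma=(t,y):[0,1]\to X$ is therefore Lipschitz exactly when its two components are. In that case (3) gives
$$|\dot\gamma|^2=\dot t^2+w(t)^2|\dot y|^2\quad\text{a.e.}\tag{4}$$
Projecting geodesics of $X$ to $Y$ shows that the induced length distance $d_Y$ is finite and locally bi-Lipschitz equivalent to $d$. Curves in $Y$ have the same lengths, and hence the same speeds, for $d$ and $d_Y$. Since $X$ is geodesic, (4) says that $d$ is the warped product distance.

**The measure.** Let $g$ be Lipschitz with compact support on $Y$, and put $G(t,y)=g(y)$. This function is locally Lipschitz and constant on $b$-lines. So $\operatorname{lip}(b+\varepsilon G)\ge1$ everywhere, for every real $\varepsilon$. By (T1),
$$2\varepsilon\langle\nabla G,\nabla b\rangle+\varepsilon^2|\nabla G|^2\ge0\quad\text{a.e.},$$
and therefore $\langle\nabla G,\nabla b\rangle=0$ a.e.

Put $\nu=m/\omega(b)$. For $\eta\in C_c^\infty(\mathbb R)$, test $\Delta b=\psi_m(b)$ against $G\cdot(\eta/\omega)(b)$. Since $\omega'=\psi_m\omega$, we get
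$$\int\eta'(t)g(y)\,d\nu=0.$$
Fix a nonnegative $\eta_0\in C_c^\infty(\mathbb R)$ of integral one, and let $m_Y$ be the projection of $\eta_0(t)\nu$ to $Y$. For any $\zeta\in C_c^\infty(\mathbb R)$, the function $\zeta-(\int\zeta\,dt)\eta_0$ has the form $\eta'$. Hence
$$\int\zeta(t)g(y)\,d\nu=\int\zeta\,dt\int g\,dm_Y.$$
Thus $m=\omega(t)\,dt\otimes m_Y$, and Theorem B is proved. ∎

Almost every trajectory of the regular Lagrangian flow of $\nabla b$ is a $b$-line up to a time shift. So our isomorphism is the one in [GM].

## 4. Proof of Theorem A

Note that $\lambda_1\ge N-2\ge1$. In particular $m(X)=\infty$, since otherwise constants would give $\lambda_1=0$.

Let $Z$ be compact and nonempty. The components of $X\setminus Z$ are open, so only finitely many meet the compact set $\{d(\cdot,Z)=1\}$. All the others lie within distance $1$ of $Z$. Hence at least one component has infinite measure.

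Assume that alternative 1 fails. Then, for some $Z$, at least two components have infinite measure. Let $\Omega$ be one of them. Fix $o\in X$ and put
$$r=d_o,\qquad B_R=B_R(o),\qquad \varphi_R=\min\{1,(2-r/R)^+\}.$$
Below, $R\ge2$ and constants do not depend on $R$. We will twice use the identity
$$|\nabla(\xi g)|^2=g^2|\nabla\xi|^2+\langle\nabla g,\nabla(\xi^2g)\rangle.\tag{5}$$

### Step 1. A harmonic function and its decay

The Lipschitz function $\chi=\min\{1,d(\cdot,X\setminus\Omega)\}$ equals the indicator of $\Omega$ outside a compact set. Since $\lambda_1>0$, the norm $\|\nabla g\|_2$ is an equivalent Hilbert norm on $W^{1,2}(X)$. By the Riesz theorem there is $z\in W^{1,2}(X)$ such that $u=\chi+z$ satisfies
$$\int\langle\nabla u,\nabla g\rangle=0\quad\text{for all }g\in W^{1,2}(X).\tag{6}$$
The function $\chi$ takes each of the values $0$ and $1$ on a set of infinite measure. As $z\in L^2$, it follows that $u$ is not constant. By (T2), $u\in\mathrm{Test}_{loc}$. Put
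$$\rho=|\nabla u|\in L^2\cap L^\infty_{loc},\qquad q=\frac{N-2}{N-1},\qquad f=\rho^q.$$
We claim that
$$\int_{B_R}f^2\le CR.\tag{7}$$

Let $\theta=1-1/R$ and $\xi=\exp(\theta\min\{r,R\})$. This weight is bounded and Lipschitz, with $|\nabla\xi|\le\theta\xi$. By (5), (6) and $\lambda_1\ge1$,
$$\int|\nabla(\xi z)|^2=\int z^2|\nabla\xi|^2-\int\langle\nabla\chi,\nabla(\xi^2z)\rangle\le\theta^2\int|\nabla(\xi z)|^2+C.$$
The constant is uniform because $\nabla\chi$ has compact support and $\xi\le e^r$. Since $1-\theta^2\ge1/R$, we get $\|\xi z\|_2^2\le\|\nabla(\xi z)\|_2^2\le CR$.

Now $\xi\nabla u=\nabla(\xi z)-z\nabla\xi+\xi\nabla\chi$, and $\xi\ge e^{r-1}$ on $B_R$. Therefore $\int_{B_R}e^{2r}\rho^2\le CR$. Young's inequality and $2(N-2)\ge N-1$ give
$$f^2=(e^{2r}\rho^2)^q\,(e^{-2(N-2)r})^{1-q}\le e^{2r}\rho^2+e^{-(N-1)r}.$$
By the volume bound in (T1), the last term has integral at most $C$ on each annulus $B_{k+1}\setminus B_k$. This proves (7).

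### Step 2. Equality in Bochner's inequality

Write $\nabla u=\rho\,\mathbf e$ with $|\mathbf e|=1$, taking $\mathbf e=\nabla r$ where $\rho=0$. Let $H=\operatorname{Hess}u$, and define $\alpha$ and $E$ by
$$\alpha=-\frac{H(\mathbf e,\mathbf e)}{N-1},\qquad H=\alpha(\mathrm{Id}-N\,\mathbf e\otimes\mathbf e)+E.$$
Then $E$ is symmetric and $E(\mathbf e,\mathbf e)=0$, so $|E\mathbf e|^2\le\frac12|E|^2$. Also $\operatorname{tr}H=\operatorname{tr}E-(N-n)\alpha$. Consequently
$$\begin{aligned}
|H|^2&=|E|^2+2\alpha\operatorname{tr}E+(N^2-2N+n)\alpha^2,\\
\frac{(\operatorname{tr}H)^2}{N-n}&\ge-2\alpha\operatorname{tr}E+(N-n)\alpha^2,\\
|H\mathbf e|^2&\le\tfrac12|E|^2+(N-1)^2\alpha^2.
\end{aligned}$$
Where $n=N$, both sides of the second line vanish. Add the first two lines, and use the third together with $2-q=\frac N{N-1}\le\frac32$. Then (T4) yields
$$\tfrac12\Delta\rho^2\ge(2-q)|H\mathbf e|^2+\tfrac14|E|^2-(N-1)\rho^2.$$
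By density, this may be tested against bounded nonnegative $W^{1,2}$ functions with compact support.

For $0<\delta\le1$, let $S=\rho^2+\delta$ and $f_\delta=S^{q/2}$. By (T3), $|\nabla S|^2\le4S|H\mathbf e|^2$. The chain rule gives, weakly,
$$\Delta f_\delta=qS^{q/2-1}\Big(\tfrac12\Delta S-(2-q)\frac{|\nabla S|^2}{4S}\Big)\ge\frac q4S^{q/2-1}|E|^2-(N-2)f_\delta.$$

The quadratic form $Q(g)=\int(|\nabla g|^2-(N-2)g^2)$ is nonnegative on $W^{1,2}(X)$. Test the last inequality against $\varphi_R^2f_\delta$ and use (5):
$$Q(\varphi_Rf_\delta)+\frac q4\int\varphi_R^2(1+\rho^2)^{q-1}|E|^2\le\int f_\delta^2|\nabla\varphi_R|^2.$$
As $\delta\downarrow0$, $f_\delta\to f$ uniformly. Lower semicontinuity of the energy and (7) show that $f\in W^{1,2}_{loc}$ and
$$Q(\varphi_Rf)+\frac q4\int\varphi_R^2(1+\rho^2)^{q-1}|E|^2\le\frac CR.$$
Letting $R\to\infty$ has three consequences.

- Both terms are nonnegative, so $E=0$.
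- Since $Q(\varphi_Rf)\ge(\lambda_1-(N-2))\int\varphi_R^2f^2$ and $f\not\equiv0$, we have $\lambda_1=N-2$.
- For $\eta$ Lipschitz with compact support, Cauchy–Schwarz for $Q$ gives $Q(\varphi_Rf,\eta)\to0$. This says that $\Delta f=-(N-2)f$.

By (T2), $f$ is locally Lipschitz and everywhere positive. In particular, $f\in\mathrm{Test}_{loc}$.

### Step 3. The coordinate function

Define the positive, locally Lipschitz function $W$ by $f=W^{2-N}$, so that $\rho=W^{1-N}$. Put $v=\alpha W^N$. Since $E=0$, we have $\nabla\rho=H\mathbf e=(1-N)\alpha\,\mathbf e$. It follows that
$$\nabla W=v\,\mathbf e,\qquad\nabla f=(2-N)\,v\,\nabla u.\tag{8}$$
In particular, $v=\langle\nabla f,\nabla u\rangle/((2-N)\rho^2)$ belongs to $W^{1,2}_{loc}\cap L^\infty_{loc}$ by (T3). The Leibniz rule gives
$$\operatorname{Hess}f=(2-N)(\nabla v\otimes\nabla u+vH).$$
Both Hessians are symmetric and $\nabla u\ne0$ a.e., so **$\nabla v$ is parallel to $\nabla u$**. Taking the divergence of the second identity in (8) gives $\langle\nabla v,\nabla u\rangle=f$. Therefore
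$$\nabla v=f\rho^{-2}\nabla u=W^N\nabla u=W\mathbf e.\tag{9}$$
Thus $v$ is locally Lipschitz and $\Delta v=\langle\nabla (W^N),\nabla u\rangle=Nv$. So $v\in\mathrm{Test}_{loc}$, and
$$\operatorname{Hess}v=\nabla (W^N)\otimes\nabla u+W^NH=v\,\mathrm{Id}.$$

By (8) and (9), $W^2-v^2$ has zero gradient and is therefore constant. To see that the constant is positive, take $g=\varphi_R\rho$ in (6):
$$(N-1)\Big|\int\varphi_R\,\alpha\rho\Big|=\Big|\int\rho\,\langle\nabla u,\nabla\varphi_R\rangle\Big|\le\frac1R\int\rho^2\longrightarrow0.$$
If $v$ had no zero, then $\alpha\rho$ would have a strict constant sign. The left side would be positive and nondecreasing in $R$, a contradiction. So $v$ vanishes somewhere, and $W^2-v^2=c^2$ for some $c>0$.

Define $b$ by $v=c\sinh b$. Then $W=c\cosh b$ and $\nabla b=W^{-1}\nabla v=\mathbf e$. Taking the divergence and the covariant derivative of $W^{-1}\nabla v$, we find
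$$|\nabla b|=1,\qquad\Delta b=(N-1)\tanh b,\qquad\operatorname{Hess}b=\tanh b\,(\mathrm{Id}-\nabla b\otimes\nabla b).$$
By Theorem B, $X=\mathbb R\times_{\cosh,\,\cosh^{N-1}}Y$.

### Step 4. The fibre

Choose $T>0$ and a compact $Y_0\subset Y$ with $Z\subset[-T,T]\times Y_0$. Suppose $Y_0\ne Y$. The complement of this compact rectangle consists of the connected sets $\{t>T\}$ and $\{t<-T\}$, joined by the lines $\mathbb R\times\{y\}$ with $y\notin Y_0$. It is therefore connected, so only one component of $X\setminus Z$ has infinite measure. This contradiction shows that $Y=Y_0$ is compact.

For $\varepsilon\ge0$, let $X_\varepsilon=[-\varepsilon,\varepsilon]\times Y$. If a Lipschitz curve with endpoints in $X_\varepsilon$ leaves $X_\varepsilon$, truncating its $t$-coordinate strictly shortens it, by (4) with $w=\cosh$. So $X_\varepsilon$ contains every geodesic between its points. In particular, $d_Y=d$ on $Y$.

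For $\varepsilon>0$, give $X_\varepsilon$ the measure $m|_{X_\varepsilon}\big/\int_{-\varepsilon}^\varepsilon\cosh^{N-1}t\,dt$. It is then $\mathrm{RCD}(-(N-1),N)$ by (T7). The projection $X_\varepsilon\to Y$ moves points by at most $\varepsilon$ and sends this measure to $m_Y$. Hence $X_\varepsilon\to Y$ in the measured Gromov–Hausdorff sense, and $Y$ is $\mathrm{RCD}(-(N-1),N)$ by (T7). Theorem A is proved. ∎

## 5. A remark on the definition of an end

In [LW], an end is an unbounded component $\Omega$ of the complement of a compact set. In [GM], it is also required to be *isolated*: removing any larger compact set from $\Omega$ must leave just one unbounded component. Two distinct isolated ends of infinite volume are separated by a compact set. So alternative 1 of Theorem A implies that there is at most one of them.

With the definition in [GM], "only one" has to be read as "at most one", as the following example shows. In $\mathbb H^4$, choose infinitely many half-spaces with disjoint $2$-neighbourhoods. In the cusp manifold $\mathbb H^4/\mathbb Z^3$, choose a half-space whose $2$-neighbourhood is embedded. Replace each of the former half-spaces by a copy of the complement of the latter. This gives a complete hyperbolic $4$-manifold with infinitely many cusps.

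Both building blocks have $\lambda_1=9/4$. A sine–cosine partition of unity across the collars of width $4$ gives $\lambda_1\ge9/4-(\pi/8)^2>2$. So Theorem A applies with $N=4$, and alternative 1 holds. The infinite-volume component outside any compact set contains all but finitely many of the attached pieces, together with their cusps. It is therefore never isolated.
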